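\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\dist}{\mathcal{D}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Buchi}{\mathsf{Buchi}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\wit}{\mathsf{wit}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\lose}{\mathsf{lose}}
\newcommand{\real}{\mathsf{real}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\Z}{\mathbb{Z}}

\title{Limit-Sure Winning against a Partially Informed Opponent Is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

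\begin{document}
\maketitle

\begin{abstract}
A state of a stochastic game is limit-sure winning (has value~1) if player~1
can satisfy her objective with probability arbitrarily close to~1. When
player~1 has partial observation the problem is undecidable, already for
reachability and without an opponent. We settle the other one-sided case, where
player~1 sees the whole play and her opponent has arbitrary partial
observation. We show that limit-sure winning is EXPTIME-complete for
reachability and B\"uchi objectives, with no restriction on the game or on the
strategies, and that the answer does not depend on the numerical values of the
transition probabilities. The proof rests on a finite-memory theorem: if the
partially informed player can keep the probability of reaching the target
bounded away from~1, then he can do so with $n!$ memory states and uniform
random choices, where $n$ is the number of states. Decidability extends to
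games where player~1 learns the play with a bounded delay. It fails (a)~for
every $\omega$-regular objective that is not recognized by a deterministic
B\"uchi automaton, and (b)~for reachability, if player~1 sees all states but
not the past actions of her opponent.
\end{abstract}

\section{Introduction}

\noindent{\bf Games with partial observation.}
In a stochastic game on a finite graph, two players repeatedly choose actions,
and the actions determine a distribution over the next state. Such games model
a controller and its environment, and either side may see only part of the
state. Chatterjee, Doyen, Gimbert, and Henzinger~\cite{CDGH} distinguish games
where both players, one player, or neither player has complete observation.
They show that in the middle class of \emph{one-sided} games, probabilistic
transitions and simultaneous moves can be eliminated, and they use this to
transfer undecidability results to deterministic games. One-sided games contain
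both concurrent games and partially observable Markov decision processes
(POMDPs). The basic algorithmic question is which problems remain decidable
for them.

\smallskip\noindent{\bf Modes of winning.}
Player~1 wins \emph{almost surely} if she can guarantee her objective with
probability~1, and \emph{limit-surely} if she can guarantee it with probability
at least $1-\varepsilon$ for every $\varepsilon>0$. Limit-sure winning says
that the value of the game is~1. With complete observation, both modes are
decidable for all $\omega$-regular objectives~\cite{dAHK07,dAH00}. With partial
observation, almost-sure winning remains decidable for reachability and B\"uchi
objectives~\cite{CDHR07,BGG17,GS09}. In contrast, limit-sure reachability is
undecidable for a blind player~1 without an opponent, that is, for
probabilistic automata~\cite{GO10}. We refer to~\cite{CD10,CDH13} for surveys.

\smallskip\noindent{\bf Motivation.}
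The result of~\cite{GO10} applies to every observation class in which player~1
has partial observation. It says nothing about the class in which only her
opponent does, and to our knowledge limit-sure reachability has been neither
shown decidable nor shown undecidable for this class. These games do not behave
like complete-observation games. Player~1 wins by exploiting the ignorance of
her opponent: she steers his belief over arbitrarily many rounds, and makes some
hidden states far less likely than others. The beliefs range over a continuum,
and the optimal strategies of player~2 have no evident finite description.

Seen from the side of player~2, this is a natural question of controller
synthesis. A controller with imperfect sensors faces an environment that sees
everything. Is there a constant $c>0$ such that the controller can stay safe
with probability at least~$c$, whatever the environment does? The algorithms
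for \emph{positive} winning~\cite{BGG17} do not answer this question, because
there the probability may depend on the environment and may have infimum~0.

\smallskip\noindent{\bf Contribution.} Our results are the following (see also
Table~\ref{tab:results}).
\begin{enumerate}
\item \emph{Finite memory for free.} If the value of a reachability objective
is less than~1, then player~2 can keep it below~1 with a strategy whose memory
is a permutation of the states and whose random choices are uniform
(Theorem~\ref{thm:main}). The distance of the value from~1 is then at least
the inverse of a doubly exponential function, and this order is attained.

\item \emph{Decidability.} Limit-sure winning for the informed player is
EXPTIME-complete for reachability and B\"uchi objectives
(Theorem~\ref{thm:decide}). It remains decidable if she learns the play only
after a bounded delay (Corollary~\ref{cor:delay}).

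\item \emph{The probabilities do not matter.} The limit-sure winning states
depend only on the supports of the transitions, which is false for
probabilistic automata~\cite{GO10}. For this problem, the exponential reduction
of~\cite{CDGH} to deterministic games can therefore be made polynomial
(Corollary~\ref{cor:free}).

\item \emph{The limits of decidability.} For a fixed $\omega$-regular
objective, the problem is decidable exactly when a deterministic B\"uchi
automaton recognizes the objective (Theorem~\ref{thm:dichotomy}). If player~1
sees the states but not the actions of player~2, then limit-sure reachability
is undecidable, even in deterministic games (Theorem~\ref{thm:hidden}).
\end{enumerate}
The lower bound in item~2 and the negative half of
Theorem~\ref{thm:dichotomy} follow readily from known results on POMDPs.

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|l|c|c|}
\hline
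Player 1 observes & Player 2 observes & Reachability, B\"uchi & coB\"uchi\\
\hline
the play & the play & PTIME \cite{dAHK07,dAH00} & PTIME \cite{dAH00}\\
the play & partially & {\bf EXPTIME-complete} & undecidable\\
the play, with delay & partially & {\bf decidable} & undecidable\\
the states & partially & {\bf undecidable} & undecidable\\
partially & anything & undecidable \cite{GO10} & undecidable\\
\hline
\end{tabular}
\caption{Limit-sure winning for player~1. The entries in bold are new. The
undecidability results in the last column follow
from~\cite{BBG08,CDGH,GO10}.}\label{tab:results}
\end{table}

\smallskip\noindent{\bf Technique.}
A strategy of player~2 guarantees a vector of upper bounds, one for each state
in which the game might be. These vectors form a compact set, which we do not
try to compute. We keep only its lexicographic minima, one for each order of the
coordinates. Any other vector can be replaced by a lottery over lexicographic
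minima in which each coordinate either stays exactly the same, or has a positive
chance to decrease strictly. The lottery may be much worse in expectation.
However, only finitely many numbers occur in the lexicographic minima, so
player~2 needs to be lucky only a bounded number of times.

\smallskip\noindent{\bf Related work.}
Gripon and Serre~\cite{GS09} raise the problem of limit-sure winning under
imperfect information. Since~\cite{GO10}, decidability has been obtained by
restricting the structure of the model, as in leaktight automata~\cite{FGKO15},
$\sharp$-acyclic POMDPs~\cite{GO14}, leaktight half-blind games with pure
strategies~\cite{KG16}, and multiple-environment MDPs~\cite{CDRS25}. In all
these works it is the maximizer who lacks information. The closest result to
ours is the algorithm of de~Alfaro, Henzinger, and Kupferman~\cite{dAHK07} for
complete observation, and our spoiling strategies generalize their layered
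ones.

Several of our tools come from elsewhere. Describing the uninformed player by
vectors of guarantees is classical~\cite{AM95}. Permutations ordered by value
are used in~\cite{GH08}, and lexicographic optimization of payoff vectors
in~\cite{MR25}, for different purposes. Automata that check all threads of a
play appear in~\cite{CDNV14}, where finite memory is an assumption, and
in~\cite{BDGGG19}, where finite-memory determinacy is used, as here, to pass
from ``finitely often'' to ``boundedly often''. The new step is the proof that
unrestricted strategies of player~2 can be brought into such a finite form.

\section{Definitions}

We write $\dist(X)$ for the set of probability distributions on a finite
set~$X$. Vectors are compared coordinatewise.

\smallskip\noindent{\bf One-sided games.}
A \emph{game} $G=\langle S,A,B,\delta,\Obs\rangle$ consists of a finite set $S$
of states, finite sets $A$ and $B$ of actions for player~1 (she) and player~2
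(he), a transition function $\delta:S\times A\times B\to\dist(S)$ with rational
probabilities, and a partition $\Obs$ of $S$ into the \emph{observations} of
player~2. We write $\obs(s)$ for the observation that contains~$s$, and
$\Post(s,a,b)$ for the support of $\delta(s,a,b)$. Throughout, $n=|S|$, and $p$
is the least positive transition probability. The game is \emph{deterministic}
if all supports are singletons. If $|A|=1$, then it is a POMDP controlled by
player~2.

\smallskip\noindent{\em Plays and strategies.}
In each round the players choose their actions simultaneously, and the next
state is drawn according to~$\delta$. This produces a play
$s_0\,a_0b_0\,s_1\,a_1b_1\ldots$ A strategy of player~1 is a function
$\sigma:(SAB)^*S\to\dist(A)$. Thus, as in~\cite{CDGH}, the player with complete
observation knows the states and the past moves of her opponent. A strategy of
player~2 is a function $\pi:(B\Obs)^*\to\dist(B)$, which after $k$ rounds is
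applied to $b_0\,\obs(s_1)\ldots b_{k-1}\,\obs(s_k)$. He may choose $\pi$
depending on the initial state. We leave that state out of the argument of
$\pi$, so that one strategy can be evaluated from every state.

Both players have perfect recall. By Kuhn's theorem~\cite{Aum64}, a random
mixture of strategies, or a strategy that remembers its own coin tosses, is
equivalent to a strategy as defined above. The set $\Pi$ of strategies of
player~2 is a product of simplices, and is compact in the product topology.

\smallskip\noindent{\em Objectives and values.}
An \emph{objective} is a Borel set $\varphi\subseteq S^\omega$. For
$T\subseteq S$, the objective $\Reach(T)$ asks for at least one visit to~$T$,
and $\Buchi(T)$ for infinitely many. A coB\"uchi objective is the complement of
a B\"uchi objective. Let $\Prb_s^{\sigma,\pi}$ be the probability measure on
the plays from~$s$. The \emph{value} of $s$ is
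\[
\val(\varphi)(s)=\sup_\sigma\,\inf_\pi\,\Prb_s^{\sigma,\pi}(\varphi),
\]
and $s$ is \emph{limit-sure winning} for $\varphi$ if $\val(\varphi)(s)=1$.

\begin{remark}[Trials]\label{rem:trials}
Our examples have absorbing states $\win$ and $\lose$, and the target is
$\win$. A play is a sequence of \emph{trials}, each of which starts in a state
$\init$ and ends in $\win$, $\lose$, or $\init$. Suppose that, conditionally on
any past, a trial ends almost surely, and that the probabilities $P_\win$ and
$P_\lose$ of ending in $\win$ and $\lose$ satisfy $P_\win+P_\lose\geq c$ and
$P_\lose\leq\varepsilon\,(P_\win+P_\lose)$, for fixed $c>0$ and $\varepsilon$.
Then the play is absorbed almost surely, and summing over the trials shows that
it reaches $\win$ with probability at least $1-\varepsilon$.
\end{remark}

\begin{example}[after \cite{dAHK07}]
In $\init$, player~1 moves to one of two states $\test$ and $\real$, which have
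the same observation. Player~2 then passes or blocks. From $\test$, passing
leads to $\init$ and blocking to $\win$. From $\real$, passing leads to $\win$
and blocking to $\lose$. By moving to $\real$ with probability $\varepsilon$ in
each trial, player~1 wins with probability at least $1-\varepsilon$
(Remark~\ref{rem:trials}). She cannot win almost surely, since player~2 can pass
until the first trial in which $\real$ has positive probability, and then block.
If he could distinguish the two states, the value would be~0.
\end{example}

We use the following published results.

\begin{theorem}\label{thm:known}\mbox{}
\begin{enumerate}
\item {\rm\cite{CDH10}} It is EXPTIME-hard to decide whether some strategy in a
POMDP avoids a given set forever with positive probability.
\item {\rm\cite{BBG08,CDGH}} It is undecidable whether some strategy in a POMDP
visits a given set infinitely often with positive probability.
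\item {\rm\cite{GO10}} It is undecidable whether a probabilistic automaton with
rational probabilities accepts finite words with probability arbitrarily close
to~1.
\item {\rm\cite{Pit07,Zie98}} A nondeterministic B\"uchi automaton with $k$
states has an equivalent deterministic parity automaton with $2^{O(k\log k)}$
states and $O(k)$ priorities, computable in time polynomial in this bound and
in the size of the alphabet. A turn-based parity game with $v$ vertices and $d$
priorities can be solved in time $v^{O(d)}$, and its winner has a memoryless
winning strategy.
\end{enumerate}
\end{theorem}

\section{Finite Memory for Free}\label{sec:memory}

In this section we fix a game $G$ and the objective $\Reach(T)$, and we write
$\val(s)$ for $\val(\Reach(T))(s)$. We may assume that the states of $T$ are
absorbing. We first describe the strategies of player~2 by a compact set of
vectors, then extract a finite subset, and finally use this subset to win a
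complete-information game without probabilities.

\subsection{The guarantees of player 2}

For $\pi\in\Pi$ define the vector $w^\pi\in[0,1]^S$ and the set $W$ by
\[
w^\pi(s)=\sup_\sigma \Prb_s^{\sigma,\pi}(\Reach(T)),\qquad
W=\{x\in[0,1]^S\mid w^\pi\leq x\text{ for some }\pi\in\Pi\}.
\]
Every $x\in W$ has $x(t)=1$ for all $t\in T$. For $b\in B$ and $o\in\Obs$, let
$\pi_{bo}$ be the strategy $h\mapsto\pi(b\,o\,h)$. The next lemma is standard.

\begin{lemma}\label{lem:W}\mbox{}
\begin{enumerate}
\item The set $W$ is nonempty and compact.
\item For all $s\in S$ we have $\val(s)=\min_{x\in W}x(s)$.
\item Let $\pi\in\Pi$, and let $y\in\dist(B)$ be its choice in the first round.
For all $s\in S$ and $a\in A$,
\begin{equation}\label{eq:step}
\sum_{b\in B}\sum_{t\in S} y(b)\,\delta(s,a,b)(t)\;w^{\pi_{b\,\obs(t)}}(t)
\;\leq\; w^\pi(s).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w^\pi_k(s)$ be the largest probability with which player~1 can reach $T$
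from $s$ within $k$ rounds against~$\pi$. It is the maximum, over her finitely
many pure strategies for $k$ rounds, of a polynomial in finitely many
coordinates of~$\pi$. Hence it is continuous in~$\pi$. It is nondecreasing
in~$k$, and $w^\pi=\sup_k w_k^\pi$.

(1) The set $\{(\pi,x)\mid w_k^\pi\leq x\text{ for all }k\}$ is a nonempty
closed subset of the compact space $\Pi\times[0,1]^S$, and $W$ is its
projection.

(2) Clearly $\val(s)\leq w^\pi(s)$ for all~$\pi$. The game with $k$ rounds is
finite and has perfect recall, so the minimax theorem applies to it, and its
value is at most $\val(s)$. Thus the closed sets
$\{\pi\mid w^\pi_k(s)\leq\val(s)\}$ are nonempty. They decrease with~$k$, so
they have a common element~$\pi$, and $w^\pi(s)\leq\val(s)$.

(3) Player~1 can play $a$, observe $b$ and $t$, and continue with a reply to
$\pi_{b\,\obs(t)}$ that is arbitrarily close to optimal from~$t$.
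\end{proof}

\subsection{Lexicographic minima}

Let $K\subseteq\mathbb{R}^S$ be nonempty and compact. For each sequence
$\lambda$ of distinct states we define a set $K_\lambda\subseteq K$. For the
empty sequence it is~$K$, and
\[
K_{\lambda t}=\{x\in K_\lambda\mid x(t)\leq x'(t)\text{ for all }x'\in K_\lambda\}.
\]
By induction, $K_\lambda$ is nonempty and compact, and its elements agree on
all coordinates that occur in~$\lambda$. If $\lambda$ lists all states, then
$K_\lambda$ has one element, the \emph{lexicographic minimum} of $K$
for~$\lambda$. There are at most $n!$ lexicographic minima.

A nonempty set $F$ of vectors \emph{covers} a vector $w$ if every $t\in S$
satisfies one of the following:
\begin{itemize}
\item[(C1)] $x(t)=w(t)$ for all $x\in F$;
\item[(C2)] $x(t)<w(t)$ for some $x\in F$.
\end{itemize}
In both cases, some $x\in F$ has $x(t)\leq w(t)$.

\begin{lemma}\label{lem:cover}
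Every $w\in K$ is covered by a set of lexicographic minima of~$K$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a longest sequence with $w\in K_\lambda$, and let $F$ be the
set of lexicographic minima for the orders that begin with~$\lambda$. Then $F$
is a nonempty subset of~$K_\lambda$. If $t$ occurs in~$\lambda$, then (C1)
holds. Otherwise $w\in K_\lambda\setminus K_{\lambda t}$ by the choice
of~$\lambda$, so $w(t)$ exceeds the minimum of coordinate $t$ on~$K_\lambda$.
The lexicographic minimum for any order that begins with $\lambda t$ attains
this minimum, and (C2) holds.
\end{proof}

\subsection{The descent game}

We define a turn-based game of complete information between two players, Prover
and Refuter. Prover tries to show that a given state $s_0$ is not limit-sure
winning.

\smallskip\noindent{\em Plans.}
A \emph{plan} consists of an action $b_*\in B$ and a partial function $\wit$
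from $S\times A$ to $B\times S$, such that $\wit(s,a)=(b,t)$ implies
$t\in\Post(s,a,b)$. A pair $(s,a)$ is \emph{descending} if it is in the domain
of $\wit$, and \emph{steady} otherwise. The \emph{branches} of the plan are the
symbol $*$ and the descending pairs. The \emph{action} of the branch $*$ is
$b_*$, and the action of a branch $(s,a)$ is the first component of
$\wit(s,a)$.

Informally, player~2 will draw a branch at random and play its action. For a
steady pair, Prover takes responsibility for all successors in all branches.
For a descending pair, he takes responsibility for only one successor in one
branch, and he must not rely on such luck infinitely often.

\smallskip\noindent{\em Rounds.}
In each round Prover chooses a plan, and then Refuter chooses a branch $e$ of
this plan and an observation~$o$. Let $b$ be the action of~$e$. The round has
the following edges between states:
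\begin{itemize}
\item a \emph{plain} edge from $s$ to $t$, whenever $t\in\Post(s,a,b)\cap o$ for
some steady pair $(s,a)$;
\item a \emph{marked} edge from $s$ to $t$, if $e=(s,a)$, $\wit(e)=(b,t)$, and
$t\in o$.
\end{itemize}

\noindent{\em Winning condition.}
A \emph{thread} of a play is a finite or infinite path that starts in $s_0$ and
whose $k$-th edge is an edge of the $k$-th round. Prover wins the play if no
thread visits $T$ and no thread contains infinitely many marked edges.

A strategy of Prover \emph{with memory $M$} is given by a finite set $M$, an
initial element $m_0\in M$, a plan for each $m\in M$, and an update function
that maps $m$, $e$, and $o$ to the next element of~$M$.

\begin{lemma}\label{lem:complete}
If $\val(s_0)<1$, then Prover has a winning strategy with at most $n!$ memory
states.
\end{lemma}

\begin{proof}
The memory is the set $X$ of lexicographic minima of~$W$. The initial memory
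$x_0$ is a lexicographic minimum for an order that begins with~$s_0$. By
Lemma~\ref{lem:W}(2) we have $x_0(s_0)=\val(s_0)<1$.

Fix $x\in X$. Choose $\pi$ with $w^\pi\leq x$, and let $B_x\subseteq B$ be the
support of its choice in the first round. For $b\in B_x$ and $o\in\Obs$, let
$w_{b,o}=w^{\pi_{bo}}$. This vector is in~$W$, so by Lemma~\ref{lem:cover} it is
covered by a set $F_{b,o}\subseteq X$. An \emph{outcome} of a pair $(s,a)$ is a
triple $(b,t,x')$ with
\[
b\in B_x,\qquad t\in\Post(s,a,b),\qquad x'\in F_{b,\obs(t)}.
\]

The plan at $x$ is as follows. The action $b_*$ is any element of~$B_x$. A pair
$(s,a)$ is descending if it has an outcome $(b,t,x')$ with $x'(t)<x(s)$. In this
case we select one such outcome and let $\wit(s,a)=(b,t)$.

Suppose that Refuter answers with a branch $e$, whose action is~$b$, and an
observation~$o$. If $e$ is a descending pair with selected outcome $(b,t,x')$
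and $t\in o$, then the next memory is~$x'$. Otherwise it is an arbitrary fixed
element of~$F_{b,o}$. In both cases $b\in B_x$, and the next memory belongs
to~$F_{b,o}$.

We claim that if $(s,a)$ is steady, then $x'(t)=x(s)$ for all its outcomes
$(b,t,x')$. Let $b\in B_x$ and $t\in\Post(s,a,b)$. Some $x'\in F_{b,\obs(t)}$
satisfies $x'(t)\leq w_{b,\obs(t)}(t)$, and $x'(t)\geq x(s)$ because the pair is
steady. Hence $w_{b,\obs(t)}(t)\geq x(s)$ for all such $b$ and~$t$.
By~\eqref{eq:step}, an average of these numbers with positive weights is at most
$w^\pi(s)\leq x(s)$. So all of them are equal to~$x(s)$. Now (C2) cannot hold
for $F_{b,\obs(t)}$ at the coordinate~$t$, since it would give an outcome with
$x'(t)<x(s)$. Therefore (C1) holds, which proves the claim.

Consider a play of this strategy, with memory states $x_0,x_1,\ldots$, and a
thread that visits the states $s_0,s_1,\ldots$ By the claim, the number
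$x_k(s_k)$ is unchanged along a plain edge. By construction, it strictly
decreases along a marked edge. It ranges over a finite set, so the thread has
finitely many marked edges. It never exceeds $x_0(s_0)<1$, so the thread does
not visit~$T$.
\end{proof}

Let $\theta=p/(n|A|+1)$. A strategy of Prover with memory $M$ \emph{induces} the
following strategy of player~2 in~$G$. In memory state $m$, he draws a branch
$e$ of the plan at $m$ uniformly at random, plays its action, receives an
observation~$o$, and updates the memory with $e$ and~$o$.

\begin{lemma}\label{lem:sound}
If $\pi$ is induced by a winning strategy of Prover with memory $M$, then
$w^\pi(s_0)\leq 1-\theta^{\,n|M|}$. This holds even if player~1 is told the
current memory state in every round.
\end{lemma}

\begin{proof}
Consider the graph on $S\times M$ that has a plain (resp., marked) edge from
$(s,m)$ to $(t,m')$ if some answer of Refuter to the plan at $m$ leads to the
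memory $m'$ and creates a plain (resp., marked) edge from $s$ to~$t$. Let $R$ be
the set of vertices reachable from $(s_0,m_0)$. Every path from $(s_0,m_0)$
projects to a thread of a play that follows Prover's strategy. Hence $R$ is
disjoint from $T\times M$, and no cycle in $R$ contains a marked edge. For
$v\in R$, let $r(v)$ be the largest number of marked edges on a path from~$v$.
The marked edges of such a path have distinct sources, so $r(v)\leq n|M|$.
Define
\[
\Phi(v)=\theta^{\,r(v)}\ \text{ if }v\in R,\qquad \Phi(v)=0\ \text{ otherwise.}
\]

Let $v=(s,m)$ be the current state and memory, let $a$ be the action of
player~1, and let $v'$ be the random next state and memory. We show that the
expectation of $\Phi(v')$ is at least $\Phi(v)$. This is trivial if $v\notin R$,
so let $v\in R$.
\begin{itemize}
\item If $(s,a)$ is steady in the plan at~$m$, then there is a plain edge from
$v$ to every possible~$v'$. Thus $v'\in R$ and $r(v')\leq r(v)$, which gives
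$\Phi(v')\geq\Phi(v)$.
\item If $\wit(s,a)=(b,t)$, then with probability at least $\theta$ the branch
$(s,a)$ is drawn and the next state is~$t$. In that event there is a marked edge
from $v$ to~$v'$. Thus $r(v')\leq r(v)-1$ and $\Phi(v')\geq\Phi(v)/\theta$. In
all other events $\Phi(v')\geq0$.
\end{itemize}
Consequently, for every strategy of player~1 and every~$k$, the expectation of
$\Phi$ after $k$ rounds is at least $\Phi(s_0,m_0)\geq\theta^{\,n|M|}$. Since
$\Phi\leq1$ and $\Phi$ vanishes on $T\times M$, the state after $k$ rounds is
outside $T$ with probability at least $\theta^{\,n|M|}$. As $T$ is absorbing,
the lemma follows by letting $k$ tend to infinity.
\end{proof}

\begin{lemma}\label{lem:solve}
The winner of the descent game can be computed in time exponential in the size
of~$G$. If Prover wins, then he wins with finite memory.
\end{lemma}

\begin{proof}
There are at most $|B|\cdot(n|B|+1)^{n|A|}$ plans, so a round is a letter of an
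alphabet of exponential size. The plays lost by Prover are recognized by a
nondeterministic B\"uchi automaton with $2n+1$ states. It guesses a thread,
stores the current state of the thread and whether the last edge was marked,
and moves to an accepting sink if the thread visits~$T$. The other accepting
states are those entered by marked edges. By Theorem~\ref{thm:known}(4), we can
determinize this automaton. The product with the alternating choices of Prover
and Refuter is a parity game with exponentially many vertices and $O(n)$
priorities, which can be solved in exponential time. A memoryless winning
strategy in the product is a winning strategy in the descent game whose memory
is the state of the deterministic automaton.
\end{proof}

We obtain the main structural result.

\begin{theorem}\label{thm:main}
For every game $G$, set $T$ of absorbing states, and state $s_0$, the following
assertions are equivalent:
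\begin{enumerate}
\item $s_0$ is not limit-sure winning for $\Reach(T)$;
\item Prover wins the descent game from $s_0$;
\item player~2 has a strategy $\pi$ with at most $n!$ memory states, which in
each round draws uniformly among at most $n|A|+1$ branches, such that for
all~$\sigma$,
\[
\Prb_{s_0}^{\sigma,\pi}(\Reach(T))\;\leq\;1-\Bigl(\frac{p}{n|A|+1}\Bigr)^{n\cdot n!}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) implies (2) by Lemma~\ref{lem:complete}, and it implies (3) by
Lemmas~\ref{lem:complete} and~\ref{lem:sound}. Assertion (2) implies (1) by
Lemmas~\ref{lem:solve} and~\ref{lem:sound}. Clearly (3) implies (1).
\end{proof}

The next example shows that a doubly exponential bound in (3) cannot be
avoided.

\begin{example}
Let $\ell_1,\ldots,\ell_m$ be the first $m$ primes, and let $N\geq 2^m$ be their
product. The states are $\init$, $\win$, $\lose$, $\real$, and the pairs $(i,r)$
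with $1\leq i\leq m$ and $r\in\Z_{\ell_i}$. Their number is polynomial in~$m$.
Player~2 recognizes the first three states, and the others share one
observation. In $\init$, player~1 moves to $\real$ or to a state $(i,1)$.
Afterwards player~2 waits or quits in each round.
\begin{itemize}
\item In $\real$, quitting leads to $\lose$. Waiting leads to $\real$ or $\win$,
with probability $\frac12$ each.
\item In $(i,r)$, quitting leads to $\init$ if $r=0$, and to $\win$ otherwise.
Waiting leads to $(i,r+1)$ or $\init$, with probability $\frac12$ each.
\end{itemize}
We show that the value of $\init$ is $1-2^{1-N}$. Player~2 guarantees this bound
by quitting at his $N$-th opportunity in each trial. Conversely, let player~1
choose $\real$ with probability $\eta$, and otherwise a uniformly random state
$(i,1)$. Then $P_\win+P_\lose\geq\eta$. Within a trial, a pure behavior of
player~2 is to quit at his $k$-th opportunity for some~$k$, or never. If $N$
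does not divide~$k$, then $P_\lose=\eta\,2^{1-k}$ and
$P_\win\geq\frac{1-\eta}{m}\,2^{1-k}$. In the remaining cases
$P_\lose\leq\eta\,2^{1-N}$. For small $\eta$ we always have
$P_\lose\leq2^{1-N}(P_\win+P_\lose)$, and Remark~\ref{rem:trials} applies.
\end{example}

\section{Deciding Limit-Sure Winning}

Theorem~\ref{thm:main} and Lemma~\ref{lem:solve} give an algorithm for
reachability. We now reduce B\"uchi objectives to reachability, and then derive
two consequences. The set $T$ is no longer assumed to be absorbing.

\subsection{Reachability and B\"uchi objectives}

For $Y\subseteq S$, let
\[
\psi_Y=\{s_0s_1\ldots\mid s_i\in T\text{ and }s_j\in Y\text{ for some }1\leq i\leq j\},
\qquad
\Lambda(Y)=\{s\mid\val(\psi_Y)(s)=1\}.
\]
The operator $\Lambda$ is monotone. The objective $\psi_Y$ becomes a
reachability objective when we add to the state one bit, hidden from player~2,
that records whether $T$ has been visited at a position $i\geq1$. We allow the
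visit to $Y$ to come later than the visit to $T$, because player~1 may be able
to pass through a state of small value at moments that player~2 cannot predict.

\begin{lemma}\label{lem:buchi}
The set $Z$ of limit-sure winning states for $\Buchi(T)$ is the greatest fixed
point of~$\Lambda$.
\end{lemma}

\begin{proof}
First let $Y\subseteq\Lambda(Y)$. We show that $Y\subseteq Z$. Fix
$\varepsilon>0$. From a state of $Y$, player~1 plays in phases $i=1,2,\ldots$ In
phase $i$ she uses a strategy that guarantees $\psi_Y$ from the current state
with probability at least $1-\varepsilon2^{-i}$. The phase ends as soon as
$\psi_Y$ is fulfilled, which happens in a state of~$Y$. Given the history at the
start of a phase, the continuation of player~2 is a strategy in~$\Pi$, so the
guarantee applies. All phases end with probability at least $1-\varepsilon$, and
each of them contains a new visit to~$T$.

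It remains to show that $Z\subseteq\Lambda(Z)$. Choose $\gamma>0$ such that
$\val(\Buchi(T))(t)<1-\gamma$ for all $t\notin Z$. Let $s\in Z$ and
$\varepsilon>0$, and let $\sigma$ satisfy
$\Prb_s^{\sigma,\pi}(\Buchi(T))>1-\varepsilon$ for all~$\pi$. Let $E_k$ be the
event that one of $s_1,\ldots,s_k$ is in~$T$. The sets
$\{\pi\mid\Prb_s^{\sigma,\pi}(E_k)>1-\varepsilon\}$ are open, increase with~$k$,
and cover~$\Pi$. By compactness, we can fix $k$ such that this set is all
of~$\Pi$.

Fix $\pi\in\Pi$ and $t\notin Z$, and let $\alpha=\Prb_s^{\sigma,\pi}(s_k=t)$. We
claim that $\alpha\leq\varepsilon/\gamma$. Suppose that $\alpha>0$, and consider
the following strategy $\sigma_t$ from~$t$. It draws a history $h$ of $k$ rounds
according to $\Prb_s^{\sigma,\pi}(\,\cdot\mid s_k=t)$, and then plays as
$\sigma$ does after~$h$. By the choice of $\gamma$, some $\pi_t$ satisfies
$\Prb_t^{\sigma_t,\pi_t}(\Buchi(T))<1-\gamma$. Let $\pi'$ follow $\pi$ for $k$
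rounds and then start $\pi_t$, regardless of what it has observed. Under
$\sigma$ and~$\pi'$, the event $s_k=t$ has probability~$\alpha$, and given this
event the rest of the play is distributed according to
$\Prb_t^{\sigma_t,\pi_t}$. Hence $\Buchi(T)$ fails with probability at least
$\alpha\gamma$. This probability is less than~$\varepsilon$, which proves the
claim.

If $E_k$ holds and $s_k\in Z$, then $\psi_Z$ holds. Therefore
$\Prb_s^{\sigma,\pi}(\psi_Z)\geq1-\varepsilon-n\varepsilon/\gamma$ for
all~$\pi$. Since $\varepsilon$ was arbitrary, $s\in\Lambda(Z)$.
\end{proof}

\begin{theorem}\label{thm:decide}
In games where player~1 has complete observation and player~2 has partial
observation, limit-sure winning is EXPTIME-complete for reachability objectives
and for B\"uchi objectives. In both cases, the set of limit-sure winning states
depends on $\delta$ only through the supports $\Post(s,a,b)$.
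\end{theorem}

\begin{proof}
For reachability, the upper bound follows from Theorem~\ref{thm:main} and
Lemma~\ref{lem:solve}, and the descent game is defined from the supports alone.
For B\"uchi objectives, we iterate $\Lambda$ from $S$ until it stabilizes
(Lemma~\ref{lem:buchi}). This takes $O(n^2)$ reachability queries on games with
$2n$ states, whose supports are determined by those of~$G$.

If $|A|=1$, then $\val(\Reach(T))(s)<1$ if and only if player~2 can avoid $T$
with positive probability. Hardness thus follows from
Theorem~\ref{thm:known}(1). It carries over to B\"uchi objectives by making $T$
absorbing.
\end{proof}

\subsection{Randomness and delay}

The reduction of~\cite{CDGH} from one-sided games to deterministic games is
exponential, because it uses a common denominator of all probabilities. For
limit-sure winning we are free to choose the probabilities.

\begin{corollary}\label{cor:free}
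From a game $G$ one can construct in polynomial time a deterministic game with
the same states and observations, and with the same limit-sure winning states
for all reachability and B\"uchi objectives.
\end{corollary}

\begin{proof}
For each $(s,a,b)$, fix a list $(t_i)_{i\in\Z_n}$ whose set of entries is
$\Post(s,a,b)$. Let $G'$ be the game in which the successor is a uniformly
random entry of this list. By Theorem~\ref{thm:decide}, it has the same
limit-sure winning states as~$G$. Now apply the gadget of~\cite{CDGH}: the
action sets become $A\times\Z_n$ and $B\times\Z_n$, and the actions $(a,i)$ and
$(b,j)$ lead from $s$ to~$t_{i+j}$. Either player can make $i+j$ uniform by
drawing a fresh uniform number in each round and ignoring all past numbers. The
numbers then serve the other player only as a source of private randomness.
Hence this game has the same values as~$G'$.
\end{proof}

Games in which information arrives late go back to Scarf and
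Shapley~\cite{SS57}, and are used to model delayed control~\cite{FKWZ25}. A
strategy of player~1 has \emph{delay $d$} if its choice of $a_k$ depends only on
her own past actions and on the history up to $s_{\max(k-d,0)}$.

\begin{corollary}\label{cor:delay}
Limit-sure winning for reachability and B\"uchi objectives is decidable when
player~1 is restricted to strategies with a given delay~$d$. For fixed $d$, the
problem is in EXPTIME.
\end{corollary}

\begin{proof}
Let $d\geq1$. We let player~1 commit to her actions $d$ rounds in advance. The
new states are the pairs $(s,\alpha_1\ldots\alpha_d)\in S\times A^d$, and
player~2 observes only $\obs(s)$. The actions $a$ and $b$ lead to
$(t,\alpha_2\ldots\alpha_d\,a)$ with probability $\delta(s,\alpha_1,b)(t)$. The
queue is filled secretly in $d$ preliminary rounds. The actions of player~2 in
these rounds have no effect on the value, since he can keep them constant and
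she can ignore them. In the new game, player~1 chooses $a_{k+d}$ knowing exactly
her own actions and the history up to~$s_k$. So her unrestricted strategies
correspond to the strategies with delay $d$ in~$G$, and
Theorem~\ref{thm:decide} applies.
\end{proof}

A delay for player~2 can be expressed by storing the last rounds in the state.
Corollary~\ref{cor:delay} therefore covers concurrent games with a bounded
information lag on both sides.

\section{Impossibility Results}

We show that Theorem~\ref{thm:decide} cannot be extended to more complex
$\omega$-regular objectives, nor to a player~1 who sees only the states.

\subsection{Beyond B\"uchi objectives}

For an $\omega$-regular language $L\subseteq C^\omega$, the \emph{limit-sure
problem for $L$} is the following: given a game, a coloring $S\to C$, and a
state, decide whether the state is limit-sure winning for the objective that
the sequence of colors belongs to~$L$.

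\begin{theorem}\label{thm:dichotomy}
Let $L$ be $\omega$-regular. If $L$ is recognized by a deterministic B\"uchi
automaton, then the limit-sure problem for $L$ is in EXPTIME. Otherwise it is
undecidable.
\end{theorem}

\begin{proof}
In the first case we apply Theorem~\ref{thm:decide} to the product of the game
with the automaton, where the state of the automaton is hidden from player~2.

In the second case, take a deterministic Muller automaton for~$L$. A
\emph{loop} is the set of states of a reachable closed walk. By Landweber's
theorem~\cite{Lan69}, $L$ is recognized by a deterministic B\"uchi automaton
if every loop that contains an accepting loop is accepting. So some accepting
loop is contained in a rejecting one. Choose a state $q$ of the smaller loop, a
word $u$ that leads to~$q$, and nonempty words $v$ and $v'$ that lead from $q$
to $q$ and visit exactly the smaller and the larger loop, respectively. By
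taking powers we may assume that $|v|=|v'|$. A word $u\,v_0v_1\ldots$ with
$v_k\in\{v,v'\}$ is in $L$ if and only if $v_k=v'$ for only finitely many~$k$.

Consider a POMDP controlled by player~2, with a set $T$ of states. Replace each
state $s$ by a path whose colors spell $v'$ if $s\in T$, and $v$ otherwise. The
$i$-th state of this path has the observation $(\obs(s),i)$, and the original
transitions leave from its last state. Add an initial path that spells~$u$. The
resulting game has value~1 for $L$ if and only if every strategy in the POMDP
visits $T$ infinitely often with probability~0. This is undecidable by
Theorem~\ref{thm:known}(2).
\end{proof}

\subsection{Hidden actions}

A strategy of player~1 is \emph{state-based} if it depends only on the sequence
of states and on her own past actions. The proof of Lemma~\ref{lem:W}(3) lets
player~1 react to the action of player~2, so it does not apply to such
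strategies. We show that this cannot be repaired. Player~2 can store the
state of a probabilistic automaton in his own memory, and player~1 can keep him
honest by secret audits.

\begin{theorem}\label{thm:hidden}
If player~1 is restricted to state-based strategies, then limit-sure
reachability is undecidable, even in deterministic games.
\end{theorem}

\begin{proof}
We use Theorem~\ref{thm:known}(3). Consider a probabilistic automaton with
states $Q$, initial state~$q_I$, and alphabet~$\Gamma$. Let $N$ be a common
denominator of its probabilities. There is a function
$\tau:Q\times\Gamma\times\Z_N\to Q$ such that the successor of $q$ on the letter
$c$ is distributed as $\tau(q,c,i)$ for a uniformly random~$i$.

The states of the game are the absorbing states $\win$ and $\lose$, and the
pairs $(m,r)$ with $m\in\{\mathsf{start}\}\cup(\Gamma\times\Z_N)$ and
$r\in Q\cup\{\bot\}$. Player~2 observes $m$ but not~$r$. The initial state is
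$\init=(\mathsf{start},\bot)$. The actions of player~1 are $\mathsf{stop}$,
$(c,i,\mathsf{go})$, and $(c,i,\mathsf{audit})$, for $c\in\Gamma$ and
$i\in\Z_N$. An action of player~2 is a pair $(q,j)\in Q\times\Z_N$, where $q$ is
his claim about the current state of the automaton. If $m=\mathsf{start}$, then
his claim is replaced by~$q_I$. The successor of $(m,r)$ is as follows.
\begin{itemize}
\item If $r\neq\bot$, then it is $\init$ if $q=r$, and $\win$ otherwise.
\item If $r=\bot$, then $(c,i,\mathsf{go})$ leads to $((c,i),\bot)$, and
$(c,i,\mathsf{audit})$ leads to $((c,i),\tau(q,c,i+j))$. The action
$\mathsf{stop}$ leads to $\win$ if $q$ is accepting, and to $\lose$ otherwise.
\end{itemize}
The target is $\win$.

First suppose that every word is accepted with probability at most $\rho<1$.
Player~2 draws each $j$ uniformly, updates his claim by $\tau(q,c,i+j)$, and
resets it to $q_I$ in $\init$. Then every audit leads back to $\init$. Within a
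trial, until player~1 audits or stops, the states that she sees are determined
by her own actions. So her choices up to that point are independent of the
numbers $j$ drawn in this trial. Given the past and given that she stops after a
word~$u$, she wins with the acceptance probability of~$u$. She stops at most
once, so her probability of winning is at most~$\rho$.

Now let $0<\eta\leq\frac12$, and suppose that a word $c_1\ldots c_\ell$ is
accepted with probability at least $1-\eta$. In round $k\leq\ell$ of each trial,
player~1 plays the letter $c_k$ and a uniform number~$i_k$, and independently she
audits with probability $1-\eta$. In round $\ell+1$ she stops. Fix a strategy of
player~2 and the history before a trial. While the trial lasts, his observations
do not depend on the audits. We may therefore first draw the numbers $i_k$ and
his actions $(q_k,j_k)$ as if the trial lasted $\ell+1$ rounds, and then draw the
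audits independently.

Define the true states by $q^*_1=q_I$ and
$q^*_{k+1}=\tau(q^*_k,c_k,i_k+j_k)$. Since $i_k$ is uniform and independent of
$j_k$ and of the past, $q^*_{\ell+1}$ is accepting with probability at least
$1-\eta$. Player~2 \emph{lies} in round $k$ if $q_k\neq q_k^*$. Let $\alpha$ be
the probability that he lies in some round. Let $\beta$ (resp., $\gamma$) be the
probability that he never lies and $q^*_{\ell+1}$ is accepting (resp., not
accepting). Then $\gamma\leq\eta$, and hence $\alpha+\beta\geq\frac12$.

Player~1 can lose only if she makes no audit, which has probability
$\eta^\ell$. If the first lie is in round~$k$, then $2\leq k\leq\ell+1$, and she
wins if her first audit is in round $k-1$. This has probability
$\eta^{k-2}(1-\eta)\geq\eta^{\ell-1}/2$. Thus
\[
P_\win\geq\eta^\ell\Bigl(\frac{\alpha}{2\eta}+\beta\Bigr)
\geq\eta^\ell\max\Bigl\{\frac{\alpha}{2\eta},\frac12\Bigr\},
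\qquad
P_\lose\leq\eta^\ell(\alpha+\gamma)\leq4\eta\,P_\win .
\]
By Remark~\ref{rem:trials}, she wins with probability at least $1-4\eta$.

Hence $\init$ is limit-sure winning with state-based strategies if and only if
the automaton accepts words with probability arbitrarily close to~1.
\end{proof}

\section{Conclusion}

We have determined when limit-sure winning is decidable for a player who sees
the whole play and faces a partially informed opponent. It is EXPTIME-complete
for reachability and B\"uchi objectives, and among the $\omega$-regular
objectives it is decidable exactly for the deterministic B\"uchi ones. For
reachability, the opponent never needs exact beliefs or finely tuned
probabilities to keep the value below~1: a permutation of the states and
uniform random choices are enough. Decidability survives a bounded delay in the
information of player~1, but it is lost if the actions of the opponent are
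hidden from her. We leave open the case of parity objectives when the only
imperfection, for both players, is a bounded delay. The reduction in
Theorem~\ref{thm:dichotomy} does not apply to such games.

\end{document}
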